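\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fb}{{\mathbf F}}
\newcommand{\Tb}{{\mathbf T}}
\newcommand{\tb}{{\mathbf t}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A Sharp Finite Rank Theorem]{Differential equations for the symbol and a finite rank theorem with sharp power decay for Toeplitz operators in the Fock space}
\author{Claude}
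\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Toeplitz operators in the Fock space on $\C^d$ with symbols $F$ such that $e^{-|z|^2}F$ is a tempered distribution. Let this distribution be a sum of derivatives, of order at most $l$, of measures with a finite moment of order $s$. We prove that if the operator has rank at most $N$ on reproducing kernels and $s\ge N(l+2)-4$, then $F$ is supported in at most $N$ points. For every smaller $s$ this is false. Thus the Gaussian decay in the finite rank theorem of Rozenblum and Shirokov is replaced by the exact power decay, in all dimensions. Without any decay assumption, we show that the symbols of finite rank are precisely the solutions of certain systems of holomorphic differential equations with polynomial coefficients.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
A basic result on Toeplitz operators in spaces of analytic functions is the theorem of D.~Luecking \cite{Lue}: a compactly supported measure can generate an operator of finite rank only if it consists of finitely many point masses. In the Fock space one wants to admit symbols without compact support. Let $\omega(z)=\pi^{-d}e^{-|z|^2}$, $z\in\C^d$, and let $\kappa_a(z)=e^{z\cdot\bar a}$ be the reproducing kernels. With a symbol $F$ we associate the distribution $\Fb=\omega F$ and the form $\tb_F(u,v)=\langle\Fb,u\bar v\rangle$. Denote by $\Lambda'_{q,l}$ the dual of the space of $C^l$ functions whose derivatives up to order $l$ are $o(e^{q|z|^2})$. G.~Rozenblum and N.~Shirokov \cite{RS} proved the following.

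\begin{theorem}\label{ThRS}
Let $d=1$ and $\Fb\in\Lambda'_{q,l}$ for some $q>0$. If the matrices of $\tb_F$ on reproducing kernels and on monomials have rank at most $N$, then $F$ is a linear combination of $\delta$-distributions at no more than $N$ points and of their derivatives.
\end{theorem}

We ask how much of the Gaussian decay of $\Fb$ is needed here, and what takes the place of the conclusion when there is no decay. We answer both questions, for all $d$.

Let $\Mc_{s,l}$ be the class obtained by replacing the weight $e^{q|z|^2}$ in the definition of $\Lambda'_{q,l}$ by $(1+|z|)^s$. Our main result, Theorem \ref{Main}, says that \emph{rank at most $N$ on reproducing kernels forces the support to be finite, for all $\Fb\in\Mc_{s,l}$, if and only if}
\begin{equation}\label{threshold}
 s\ge N(l+2)-4.
\end{equation}
Since $\Lambda'_{q,l}\subset\Mc_{s,l}$ for all $s$, this contains Theorem \ref{ThRS}. Below the threshold new operators of finite rank appear. For instance, if $d=1$, $N\ge2$ and $t$ is large, the function
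\[
 \Fb(z)=|(tz)^{N-1}-1|^{-1}e^{t^2(z^2-\bar z^2)},
\]
which is integrable for $N\ge4$, generates a bounded operator of rank at most $N$.

For an arbitrary tempered $\Fb$ we prove in Theorem \ref{Criterion} that \emph{the rank is finite if and only if, for some $n$, each $z^\gamma\Fb$ with $|\gamma|=n$ is a linear combination of the distributions $\partial^\beta(z^\alpha\Fb)$ with $|\alpha|<n$, $|\alpha|+|\beta|\le n$.} It follows that for $d=1$ compactness of the support in Luecking's theorem can be replaced by the condition that the support is not the whole plane.

\subsection{}
Luecking's theorem was extended to compactly supported distributions in $\C^d$ by Alexandrov and Rozenblum \cite{AR}, and to very rapidly decaying measures in \cite{Roz}. For symbols that are functions, Bauer and Le \cite{BL} treated rank one, and Borichev and Rozenblum \cite{BR} treated every rank, assuming that $\Fb$ decays faster than any exponential. Recently Qin, Liu and Huang \cite[Theorem 3.1]{QLH} obtained a version of Theorem \ref{ThRS} in $\C^d$, again with Gaussian decay.

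The condition in \cite{BR} was regarded there as almost sharp, because there are nonzero functions $\Fb$, decaying a little slower than exponentially, whose form vanishes on polynomials \cite{GV,BL}. In this range, therefore, the matrix on monomials is not enough, and it is essential that our hypothesis is placed on reproducing kernels. We define the form on them by Gauss summation. For $s\ge0$ even this can be avoided, since it suffices to use the pairs $\kappa_a,\kappa_{-a}$, for which the integrals converge absolutely.

We use two ideas from earlier work. The first is that on these pairs the form is the Fourier transform of $\Fb$ (see \cite{BL,BR} and, recently, \cite{LLZ}). The second, from \cite{BR}, is to apply Liouville's theorem to a product of two Wronskians. In \cite{BR} this product decays by the Riemann--Lebesgue lemma, which is not available for distributions. We show that such products are polynomials, and so obtain differential equations for the Fourier transform. The exponent in \eqref{threshold} comes from the asymptotics of their solutions. In the language of $D$-modules, our symbols turn out to be holonomic distributions in the sense of Kashiwara. Lemma \ref{Waves} below is a version of Sabbah's expansion of such distributions \cite{Sab}; we prove it directly.

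\subsection{}
Section 2 introduces the symbols and their forms. In Section 3 we express the finite rank property through the Fourier transform and study the Wronskians. Section 4 contains the description of all symbols of finite rank. In Section 5 we prove the one-dimensional estimates which lead to \eqref{threshold}. In Section 6 we pass to any dimension, construct the examples and prove the main theorem.

\section{Toeplitz operators in the Fock space. Symbols with power decay}

\subsection{Classes of symbols}
We write $z\cdot w=\sum z_jw_j$, denote by $\lambda$ the Lebesgue measure on $\C^d$, by $D^\alpha$ real derivatives and by $\partial^\alpha,\dbar^\alpha$ complex ones. The Fock space $\Bc$ consists of the entire functions in $L_2(\C^d,\omega\,d\lambda)$. A \emph{symbol} is a distribution $F$ such that $\Fb=\omega F$ belongs to the Schwartz space $\Sc'$.

\begin{definition}
Let $s\in\R$ and let $l\ge0$ be an integer. The class $\Mc_{s,l}$ consists of the distributions $\Fb=\sum_{|\alpha|\le l}D^\alpha\mu_\alpha$, where $\mu_\alpha$ are complex Radon measures such that the measure $\mu=(1+|z|)^s\sum|\mu_\alpha|$ is finite.
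\end{definition}

By the theorems of Hahn--Banach and Riesz, this agrees with the description in the Introduction. The class decreases as $s$ grows, and it is invariant under complex conjugation and invertible affine changes of variables. For $\psi\in\Sc$ we have
\begin{equation}\label{pairing}
 |\langle\Fb,\psi\rangle|\le\int(1+|z|)^{-s}\max_{|\alpha|\le l}|D^\alpha\psi(z)|\,d\mu(z).
\end{equation}

Throughout the paper, $\Phi$ denotes the Fourier transform of $\Fb$ in $\Sc'$, normalized as
\[
 \Phi(\xi)=\langle\Fb,e^{\xi\cdot z-\bar\xi\cdot\bar z}\rangle,\qquad\xi\in\C^d.
\]
Then $\xi^\beta\partial^\alpha\Phi$ is the transform of $(-\partial)^\beta(z^\alpha\Fb)$. If $\Fb\in\Mc_{s,l}$ with $s\ge0$, differentiation under the integral gives
\begin{equation}\label{moments}
 D^\alpha\Phi(\xi)=O((1+|\xi|)^l),\qquad|\alpha|\le s.
\end{equation}
We also recall the Paley--Wiener--Schwartz theorem: if $\Phi$ is polynomially bounded on $\R^{2d}$ and extends to an entire function of exponential type on $\C^{2d}$, then $\Fb$ has compact support.

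\subsection{The sesquilinear form}
For $\epsilon>0$ put $F_\epsilon=e^{-\epsilon|z|^2}F$. The expression
\[
 \tb_{F_\epsilon}(\kappa_a,\kappa_b)=\langle\Fb,e^{-\epsilon|z|^2}\kappa_a\overline{\kappa_b}\rangle
\]
makes sense for every symbol. We say that $\tb_F$ is \emph{defined on reproducing kernels} if the limit
\[
 \tb_F(\kappa_a,\kappa_b)=\lim_{\epsilon\to+0}\tb_{F_\epsilon}(\kappa_a,\kappa_b)
\]
exists locally uniformly in $(a,b)$. For the symbols of \cite{AR,BR,RS}, dominated convergence shows that the limit exists and is the usual Toeplitz form. If a bounded operator in $\Bc$ has this form on reproducing kernels, it is unique, and we denote it by $\Tb(F)$.

\section{Finite rank forms and Wronskians}

\subsection{Definitions}
Let $\Gc$ be the algebra of entire functions that are $O(e^{c|z|^2})$ for some $c$. It contains $\Bc$, as well as the larger class used in the definition of finite rank forms in \cite{BR,RS}.

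\begin{definition}\label{DefRank}
The form $\tb_F$ has \emph{rank at most $N$ on reproducing kernels} if it is defined on them and
\begin{equation}\label{rank}
 \tb_F(\kappa_a,\kappa_b)=\sum_{j=1}^N\varphi_j(b)\overline{\psi_j(a)},\qquad a,b\in\C^d,
\end{equation}
with some $\varphi_j,\psi_j\in\Gc$.
\end{definition}

If $\varphi_j,\psi_j\in\Bc$, this means that $\Tb(F)u=\sum(u,\psi_j)\varphi_j$. If all matrices $(\tb_F(\kappa_{a_j},\kappa_{a_k}))$ have rank at most $N$, then \eqref{rank} holds with $\varphi_j,\overline{\psi_j}$ being linear combinations of sections of the kernel $\tb_F(\kappa_a,\kappa_b)$. For $\Fb\in\Lambda'_{q,l}$ this kernel has at most Gaussian growth, so the definition covers the situation of Theorem \ref{ThRS}.

\begin{proposition}\label{Fourier}
The form $\tb_F$ has rank at most $N$ on reproducing kernels if and only if
\begin{equation}\label{Phi}
 \Phi=\sum_{j=1}^Nf_j\overline{g_j}
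\end{equation}
with $f_j,g_j\in\Gc$. If, moreover, $f_j,g_j=O(e^{c|\xi|^2})$ with $c<1/4$, then $\Tb(F)$ is a bounded operator of rank at most $N$, and $\Tb(F_\epsilon)\to\Tb(F)$ in norm as $\epsilon\to0$.
\end{proposition}

\begin{proof}
Put $K_\epsilon(\xi,\eta)=\tb_{F_\epsilon}(\kappa_{\bar\xi},\kappa_{-\bar\eta})$. Then $K_\epsilon(\xi,\xi)$ is the Fourier transform of $e^{-\epsilon|z|^2}\Fb$, and it tends to $\Phi$ in $\Sc'$. So \eqref{rank} implies \eqref{Phi} with $f_j(\xi)=\overline{\psi_j(\bar\xi)}$, $g_j(\xi)=\overline{\varphi_j(-\bar\xi)}$. No growth condition is used in this direction.

Conversely, since $e^{-\epsilon|z|^2}=\int e^{\sqrt\epsilon(w\cdot z-\bar w\cdot\bar z)}\omega(w)\,d\lambda(w)$, equality \eqref{Phi} gives, for small $\epsilon$ and $\xi=\eta$,
\[
 K_\epsilon(\xi,\eta)=\sum_j\int f_j(\xi+\sqrt\epsilon w)\overline{g_j(\eta+\sqrt\epsilon w)}\,\omega(w)\,d\lambda(w).
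\]
Both sides are entire in $\xi$ and $\bar\eta$, so this holds for all $\xi,\eta$. By dominated convergence, $K_\epsilon\to\sum f_j(\xi)\overline{g_j(\eta)}$ locally uniformly. If $c<1/4$, the majorant $Ce^{2c(|\xi|^2+|\eta|^2)}$ of $K_\epsilon$ is square integrable with weight $\omega(\xi)\omega(\eta)$. Hence the operators converge in the Hilbert--Schmidt norm.
\end{proof}

The scaling $\Fb(z)\mapsto\Fb(tz)$ turns $\Phi(\xi)$ into $t^{-2d}\Phi(\xi/t)$. Therefore the condition $c<1/4$ can always be achieved by scaling with a large $t$.

\subsection{Estimates for derivatives}
The function \eqref{Phi} is so far known to be tempered only as a distribution. The next lemma gives pointwise bounds.

\begin{lemma}\label{Bernstein}
Let $\Phi\in\Sc'$ have the form \eqref{Phi} with $f_j,g_j\in\Gc$. Then there is $m$ such that
\[
 |D^\alpha\Phi(\xi)|\le C_\alpha(1+|\xi|)^{m+|\alpha|}\quad\text{for all }\alpha.
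\]
\end{lemma}

\begin{proof}
As a function of $x\in\R^{2d}$, $\Phi$ extends to an entire function on $\C^{2d}$ bounded by $Ce^{a|x|^2}$. Put $b=2a+1$ and
\[
 V(x,\zeta)=\int_{\R^{2d}}\Phi(x+y)e^{-by\cdot y-iy\cdot\zeta}\,dy,\qquad x,\zeta\in\R^{2d}.
\]
Since $\Phi\in\Sc'$, we have $|V|\le C(1+|x|+|\zeta|)^{m_0}$ for some $m_0\ge0$. Shifting the contour by $-i\zeta/(2a+2b)$, we also get
\[
 |V(x,\zeta)|\le C\exp\bigl(2a|x|^2-|\zeta|^2/(4a+4b)\bigr).
\]
Thus $|V|\le Ce^{-c|\zeta|^2}$ for $|\zeta|\ge C_1(1+|x|)$, if $C_1$ is large. Together these estimates give
\[
 \int|\zeta|^k|V(x,\zeta)|\,d\zeta\le C_k(1+|x|)^{m_0+2d+k}.
\]
By Fourier inversion, the derivatives of order $k$ of $\Phi(x+y)e^{-by\cdot y}$ at $y=0$ obey the same bound. The Leibniz rule finishes the proof.
\end{proof}

\subsection{Wronskians}\label{SectW}
Let $\Phi\ne0$ have the form \eqref{Phi} with entire $f_j,g_j$. Passing to linear combinations and decreasing $N$, we may assume that each of the systems $(f_j)$, $(g_j)$ is linearly independent. Write $f=(f_1,\dots,f_N)$, $g=(g_1,\dots,g_N)$. The vectors $\partial^\alpha f(0)$ span $\C^N$, and the same holds for $g$. So there are multi-indices $\alpha_k,\beta_k$ such that
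\[
 W_f=\det(\partial^{\alpha_k}f)_{k=1}^N\not\equiv0,\qquad W_g=\det(\partial^{\beta_k}g)_{k=1}^N\not\equiv0.
\]
For $d=1$ we take the ordinary Wronskians, $\alpha_k=\beta_k=k-1$. Multiplying the matrices, we obtain
\begin{equation}\label{WW}
 |W_fW_g|=\bigl|\det\bigl(\partial^{\alpha_k}\dbar^{\beta_{k'}}\Phi\bigr)_{k,k'}\bigr|.
\end{equation}

Let $P$ be a linear combination of operators $\xi^\beta\partial^\alpha$. The function $P\Phi=\sum(Pf_j)\overline{g_j}$ determines $Pf$, as one sees by applying the operators $\dbar^{\beta_k}$. Denote by $J_k(P\Phi)$ the product of $W_g$ and the determinant obtained from $W_f$ by replacing the $k$-th row by $Pf$. By Cramer's rule,
\begin{equation}\label{Cramer}
 W_fW_g\,Pf=\sum_{k=1}^NJ_k(P\Phi)\,\partial^{\alpha_k}f.
\end{equation}
Hence the linear map $J=(J_1,\dots,J_N)$ is injective. It commutes with multiplication by polynomials in $\xi$. Finally, $|J_k(P\Phi)|$ is the right-hand side of \eqref{WW} with $\partial^{\alpha_k}$ replaced by $P$. So, by Liouville's theorem, \emph{if this determinant is $O((1+|\xi|)^n)$, then $J_k(P\Phi)$ is a polynomial of degree at most $n$.}

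\begin{proposition}\label{Compact}
Let \eqref{Phi} hold with entire $f_j,g_j$, and let all derivatives of $\Phi$ be $O((1+|\xi|)^m)$ with one and the same $m$. Then the support of $\Fb$ consists of at most $N$ points.
\end{proposition}

\begin{proof}
The components of $J(\partial^\alpha\Phi)$ are polynomials of degree bounded independently of $\alpha$. Since $J$ is injective, the functions $\partial^\alpha\Phi$ span a space of finite dimension. So for each $k$ there is a polynomial $p_k\ne0$ with $p_k(\partial_k)\Phi=0$, that is, $p_k(z_k)\Fb=0$. Thus the support is finite.

Let $a$ be one of its points. The part of $\Fb$ supported at $a$ equals $\bar p\,\Fb$ for a suitable holomorphic interpolation polynomial $p$. Its Fourier transform is therefore of the form $\sum f_j\overline{h_j}$ with entire $h_j$. It also equals $e^{\xi\cdot a-\bar\xi\cdot\bar a}$ times a nonzero polynomial in $\xi,\bar\xi$. Treating $\xi$ and $\bar\xi$ as independent variables, we see that the span of the $f_j$ contains $e^{\xi\cdot a}$ times a nonzero polynomial in $\xi$. Such functions are linearly independent for different $a$, so there are at most $N$ points.
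\end{proof}

By \eqref{moments}, the proposition applies if $\Fb\in\Mc_{s,l}$ for a fixed $l$ and all $s$, in particular if $\Fb$ has compact support. It already implies Theorem \ref{ThRS}.

\section{Differential equations for the symbol}

In this section no decay is assumed. Our aim is the following criterion.

\begin{theorem}\label{Criterion}
For $\Fb\in\Sc'(\C^d)$ the following are equivalent:

(a) the form $\tb_F$ has finite rank on reproducing kernels;

(b) there are an integer $n\ge1$ and constants $c^\gamma_{\alpha\beta}$ such that
\begin{equation}\label{system}
 z^\gamma\Fb=\sum_{|\alpha|<n,\ |\alpha|+|\beta|\le n}c^\gamma_{\alpha\beta}\,\partial^\beta(z^\alpha\Fb)\qquad\text{for all }|\gamma|=n.
\end{equation}
If (b) holds, the rank is at most $\binom{n+d-1}{d}$; for $d=1$ it is at most $n$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). We may assume that $\Phi\ne0$. Let $\Gamma_n$ be the span of the functions $\xi^\beta\partial^\alpha\Phi$ with $|\alpha|+|\beta|\le n$. By Lemma \ref{Bernstein} and Section \ref{SectW}, for $\Psi\in\Gamma_n$ the components of $J(\Psi)$ are polynomials of degree at most $n+n_0$, with $n_0$ independent of $n$. In particular,
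\begin{equation}\label{dimension}
 \dim\Gamma_n=O(n^d).
\end{equation}
Introduce a new variable $\xi_0$ and embed $\Gamma_n$ into the $N$-tuples of homogeneous polynomials of degree $n+n_0$ by
\[
 \Psi\mapsto\xi_0^{n+n_0}J(\Psi)(\xi/\xi_0).
\]
Multiplication by $\xi_0$ corresponds to the inclusion $\Gamma_n\subset\Gamma_{n+1}$, and multiplication by $\xi_k$ to the map $\Psi\mapsto\xi_k\Psi$ from $\Gamma_n$ to $\Gamma_{n+1}$. So the direct sum of the images is a graded submodule of $\C[\xi_0,\dots,\xi_d]^N$. By Hilbert's basis theorem it is finitely generated. Therefore, for large $n$,
\[
 \Gamma_n=\Gamma_{n-1}+\xi_1\Gamma_{n-1}+\dots+\xi_d\Gamma_{n-1}.
\]
Applied to $\partial^\gamma\Phi$, $|\gamma|=n$, this is the Fourier transform of \eqref{system}.

(b)$\Rightarrow$(a). By \eqref{system}, the column $Y=(\partial^\alpha\Phi)_{|\alpha|<n}$ satisfies a system
\begin{equation}\label{firstorder}
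 \partial_kY=A_k(\xi)Y,\qquad k=1,\dots,d.
\end{equation}
Here the entry $(A_k)_{\alpha\alpha'}$ is a holomorphic polynomial of degree at most $1+|\alpha|-|\alpha'|$, and is zero if this number is negative. It follows that $\sum\dbar_k\partial_kY=\sum A_k\dbar_kY$. This system is elliptic with analytic coefficients, so $Y$ is real analytic.

A holomorphic solution of \eqref{firstorder} near a point extends to an entire solution. Indeed, solving the linear ordinary differential equations along the segments issuing from this point, we obtain an entire function which agrees with the given solution near the point. It satisfies \eqref{firstorder} by the identity theorem.

To estimate an entire solution $y$, fix $\xi$, put $r=1+|\xi|$ and use the norm $\max_\alpha r^{-|\alpha|}|y_\alpha|$. In this norm $\|A_k\|\le Cr$ on the segment $[0,\xi]$. Gronwall's inequality, applied in both directions, gives
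\begin{equation}\label{Gronwall}
 e^{-C(1+|\xi|^2)}|y(0)|\le|y(\xi)|\le e^{C(1+|\xi|^2)}|y(0)|.
\end{equation}
In particular, the dimension of the space of entire solutions is at most the length $\binom{n+d-1}{d}$ of the column. Let the columns of a matrix $X(\xi)$ form a basis of this space, and let $Z=(X^*X)^{-1}X^*$ be its left inverse. By \eqref{Gronwall} and the Cauchy estimates, the entries of $X$ lie in $\Gc$, and each derivative of $Z$ is $O(e^{c|\xi|^2})$ for some $c$.

Locally $Y(\xi)=\widetilde Y(\xi,\bar\xi)$ with holomorphic $\widetilde Y$, and $\widetilde Y(\cdot,\eta)$ solves \eqref{firstorder} for each fixed $\eta$. Hence $Y=X\bar g$, where $g=\overline{ZY}$ is entire. (If there are no nonzero solutions, then $Y=0$.) For a radial $\chi\in C_0^\infty$ with integral one, the mean value property gives
\[
 \overline{g(\xi)}=\int\chi(\eta-\xi)Z(\eta)Y(\eta)\,d\lambda(\eta).
\]
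Since $Y\in\Sc'$, the estimates for $Z$ show that the components of $g$ lie in $\Gc$. The component $\alpha=0$ of $Y=X\bar g$ is \eqref{Phi}, and Proposition \ref{Fourier} applies.
\end{proof}

\begin{corollary}
If $\tb_F$ has finite rank on reproducing kernels, then $F$ is real analytic outside the zero set of a nonzero holomorphic polynomial. The support of $F$ either lies in this set or equals $\C^d$. In particular, for $d=1$ it is either finite or the whole plane.
\end{corollary}

\begin{proof}
Fix $k$. The Fourier transforms of $z^\alpha\partial_k^j\Fb$, $|\alpha|+j\le n$, lie in $\Gamma_n$, and their number grows like $n^{d+1}$. By \eqref{dimension}, they are linearly dependent for large $n$. So $\Fb$ satisfies an equation
\[
 p_k(z)\partial_k^m\Fb+\sum_{j<m}p_{kj}(z)\partial_k^j\Fb=0
\]
with polynomial coefficients, $p_k\ne0$. After differentiation we may assume that $m\ge1$ is the same for all $k$. Where $p_1\cdots p_d\ne0$, we divide by $p_k$, apply $\dbar_k^m$ and sum over $k$. The result is an elliptic equation with analytic coefficients, so $\Fb$ is real analytic there. It remains to note that the set $\{p_1\cdots p_d\ne0\}$ is connected and dense.
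\end{proof}

\section{Estimates at infinity in dimension one}

Here $d=1$. The whole section is devoted to the proof of the following statement.

\begin{proposition}\label{Dim1}
Let $\Fb\in\Mc_{s,l}$ with $s\ge N(l+2)-4$, and let \eqref{Phi} hold with entire $f_j,g_j$. Suppose that either $f_j,g_j\in\Gc$ or $s\ge2N-1$. Then $\Fb$ has compact support.
\end{proposition}

The hypotheses persist when $N$ decreases, so we assume that $\Phi\ne0$ and that both systems are linearly independent. By Lemma \ref{Bernstein} or by \eqref{moments}, the derivatives of $\Phi$ of order at most $2N-1$ are polynomially bounded. Therefore $W_fW_g$ and $J_k(\partial^N\Phi)$ are polynomials, and $W_fW_g\ne0$. By \eqref{Cramer}, the $f_j$ form a basis of solutions of a linear differential equation of order $N$ with rational coefficients. The function $\overline\Phi=\sum g_j\overline{f_j}$ is the transform of $\overline{\Fb(-z)}\in\Mc_{s,l}$, so everything we prove for $f$ holds for $g$ as well.

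\subsection{Decomposition in a sector}
By a sector we mean a set $\{|\arg\xi-\theta|<\delta,\ |\xi|>R_0\}$. A function holomorphic in a sector will be called \emph{regular} if, for every $M$, it differs by $O(|\xi|^{-M})$ from a finite linear combination of the functions $\xi^a\log^k\xi$, $a\in\C$, $k=0,1,\dots$. We will shrink sectors finitely many times without notice; by the Cauchy formula, this allows us to differentiate estimates for holomorphic functions.

We use the classical theorem of Hukuhara and Turrittin, see \cite[Theorem 19.1]{Was} and \cite[Chapters 3 and 7]{PS}. For a scalar equation it reads as follows.

\begin{theorem}\label{HT}
For a linear differential equation of order $N$ with rational coefficients there are an integer $p\ge1$ and polynomials $q_1,\dots,q_N$ in $\xi^{1/p}$, without constant terms, which are permuted by the substitution $\xi^{1/p}\mapsto e^{2\pi i/p}\xi^{1/p}$ and have the following property. For each $\theta\in\R$, in some sector around $\arg\xi=\theta$ the equation has a basis of solutions $y_j=e^{q_j}u_j$ with regular $u_j$, such that the matrix
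\[
 U=\bigl(e^{-q_j}y_j^{(\alpha)}\bigr)_{0\le\alpha<N,\ 1\le j\le N}
\]
has a polynomially bounded inverse.
\end{theorem}

We apply it to the equation for $f$. The degree of $q_j$ is counted in $\xi$, so it is rational, and the zero polynomial has degree $0$. Put $\sigma(q)=\max(\deg q-1,0)$, $\sigma_j=\sigma(q_j)$, and number the $q_j$ so that
\[
 \sigma_1\ge\dots\ge\sigma_\nu>0=\sigma_{\nu+1}=\dots=\sigma_N.
\]
Our goal is to show that $\nu=0$. The product $q_1'\cdots q_\nu'$ is invariant under the substitution in Theorem \ref{HT}, so its degree is an integer. Hence
\begin{equation}\label{slopes1}
 \sigma_1+\dots+\sigma_\nu\ge1\quad\text{if }\nu\ge1.
\end{equation}
Further,
\begin{equation}\label{slopes2}
 \sigma_1\le1\quad\text{if }f_1,\dots,f_N\in\Gc.
\end{equation}
Indeed, if $\deg q_1>2$, then $\re q_1\ge c|\xi|^{\deg q_1}$ on some ray. The bound for $U^{-1}$ shows that $\max_{\alpha<N}|y_1^{(\alpha)}|$ grows there faster than any Gaussian. This is impossible, since $y_1$ is a linear combination of the $f_j$.

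From now on we take $\theta=0$. Changing the basis $(f_j)$, and $(g_j)$ accordingly, we assume that $f_j=e^{q_j}u_j$ in a sector around the positive axis.

\begin{lemma}\label{Waves}
The functions $v_j=e^{q_j}g_j$ are regular in a sector around the positive axis. In this sector
\begin{equation}\label{waves}
 \Phi=\sum_qe^{q-\bar q}A_q,\qquad A_q=\sum_{j:\,q_j=q}u_j\overline{v_j},
\end{equation}
where $q$ runs over the distinct ones among $q_1,\dots,q_N$.
\end{lemma}

\begin{proof}
Formula \eqref{waves} is just \eqref{Phi}. The column $(\partial^\alpha\Phi)_{\alpha<N}$ equals $U(e^{q_j}\overline{g_j})_j$, so the $v_j$ are polynomially bounded. Apply Theorem \ref{HT} to the equation for $g$; let $e^{r_k}w_k$ be the basis and $U_1$ the matrix. Write $g_j=\sum_kc_{jk}e^{r_k}w_k$. Then
\[
 U_1\bigl(c_{jk}e^{q_j+r_k}\bigr)_k=\bigl(e^{q_j}g_j^{(\alpha)}\bigr)_{\alpha<N}=\bigl((\partial-q_j')^\alpha v_j\bigr)_{\alpha<N}.
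\]
Thus $e^{q_j+r_k}$ is polynomially bounded whenever $c_{jk}\ne0$. If in this case $q_j+r_k\ne0$, the real part of its leading term is nonpositive in the sector, hence negative in its interior. Then $e^{q_j+r_k}$ decays faster than any power in a smaller sector. It follows that $v_j=\sum_kc_{jk}e^{q_j+r_k}w_k$ is regular.
\end{proof}

\subsection{Estimates for the amplitudes}
A term of \eqref{waves} with $\sigma(q)>0$, taken at $|\xi|\sim R$, comes from the part of $\Fb$ at distance about $R^{\sigma(q)}$ from the origin. This is where the decay of $\Fb$ is used. Put
\[
 m(q)=\begin{cases}l,&\sigma(q)=0,\\ l-1-\sigma(q)(s+1),&\sigma(q)>0.\end{cases}
\]

\begin{lemma}\label{Amplitudes}
For all $\alpha,\beta\ge0$ we have, as $R\to+\infty$,
\[
 (\partial^\alpha\dbar^\beta A_q)(R)=O(R^{m(q)-\alpha-\beta}).
\]
If $\sigma(q)>0$, then $O$ can be replaced by $o$.
\end{lemma}

\begin{proof}
Let $B$ be a small disk centered at $1$, so that $R\overline B$ lies in our sector for large $R$. For $\chi\in C_0^\infty(B)$ define $\psi_R\in\Sc$ by
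\[
 \psi_R(z)=\int\chi(\xi)\exp\bigl(2i\im(R\xi z-q(R\xi))\bigr)\,d\lambda(\xi).
\]
By \eqref{waves},
\[
 \langle\Fb,\psi_R\rangle=\sum_{\tilde q}\int e^{2i\im(\tilde q-q)(R\xi)}A_{\tilde q}(R\xi)\chi(\xi)\,d\lambda(\xi).
\]
If $\tilde q\ne q$, then $\varkappa=\deg(\tilde q-q)>0$, and $R^{-\varkappa}\im(\tilde q-q)(R\xi)$ converges in $C^\infty(\overline B)$ to a function without critical points. All $\xi$-derivatives of $A_{\tilde q}(R\xi)$ on $B$ are $O(R^C)$, with a single exponent $C$. Repeated integration by parts gives, for every $M$,
\begin{equation}\label{separate}
 \int A_q(R\xi)\chi(\xi)\,d\lambda(\xi)=\langle\Fb,\psi_R\rangle+O(R^{-M}).
\end{equation}
We now estimate $\psi_R$. A derivative of $\psi_R$ of order $k$ is $R^k$ times a function of the same kind with another $\chi$.

Let $\sigma(q)=0$. Then all derivatives of $q$ of positive order are bounded in the sector. For $|z|\ge C$ the gradient of the phase has length at least $R|z|$, while its derivatives are $O(R|z|)$. Integrating by parts for such $z$, we get $|\psi_R(z)|\le C_M(1+|z|)^{-M}$ for all $z$ and $M$. By \eqref{pairing}, $\langle\Fb,\psi_R\rangle=O(R^l)$.

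Let $\sigma=\sigma(q)>0$. Put $\tau=R^{1+\sigma}$, $z=R^\sigma w$ and $Q_R(\xi)=\tau^{-1}q(R\xi)$. The phase becomes $2\tau\im(\xi w-Q_R(\xi))$, and $Q_R\to c\,\xi^{1+\sigma}$ near $\overline B$, with $c\ne0$. If $B$ is small and $R$ is large, there are $c_1,c_2>0$ such that
\[
 2c_1\le|Q_R'(\xi)|\le c_2/2,\qquad|Q_R'(\xi+h)-Q_R'(\xi)|\ge c_1|h|
\]
for $\xi,\xi+h\in B$. For $|w|\notin[c_1,c_2]$ we have $|w-Q_R'|\ge c_3(1+|w|)$. Since $\tau(1+|w|)\ge R(1+|z|)$, integration by parts gives
\begin{equation}\label{outside}
 |\psi_R(z)|\le C_MR^{-M}(1+|z|)^{-M},\qquad|z|\notin[c_1R^\sigma,c_2R^\sigma].
\end{equation}
For all $z$ we have
\begin{align*}
 |\psi_R(z)|^2&\le\int\Bigl|\int\chi(\xi+h)\overline{\chi(\xi)}e^{-2i\tau\im(Q_R(\xi+h)-Q_R(\xi))}\,d\lambda(\xi)\Bigr|\,d\lambda(h)\\
 &\le C\int(1+\tau|h|)^{-3}\,d\lambda(h)\le C\tau^{-2}.
\end{align*}
Here we integrated by parts in $\xi$, using that the function $|h|^{-1}\im(Q_R(\xi+h)-Q_R(\xi))$ has bounded derivatives and gradient bounded from below. This estimate, \eqref{outside} and \eqref{pairing} give
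\[
 |\langle\Fb,\psi_R\rangle|\le CR^{l}\tau^{-1}R^{-\sigma s}\mu(\{|z|\ge c_1R^\sigma\})+O(R^{-M})=o(R^{m(q)}),
\]
because $\mu$ is finite.

Thus, for each $\chi$, the left-hand side of \eqref{separate} is $O(R^{m(q)})$, and it is $o(R^{m(q)})$ if $\sigma(q)>0$. It remains to pass to pointwise estimates. Since $u_j,v_j$ are regular, $A_q(R\xi)$ differs by $O(R^{m(q)-1})$ in $C^\infty(\overline B)$ from an element of a finite-dimensional space that does not depend on $R$. This space is spanned by finitely many products $\xi^a\log^k\xi\cdot\overline{\xi^b\log^{k'}\xi}$. Finitely many functionals $\int(\cdot)\chi\,d\lambda$ separate its points, so on this space they control every derivative at $\xi=1$. The lemma follows.
\end{proof}

\subsection{The determinant}
We can now finish the proof of Proposition \ref{Dim1}. Suppose that $\nu\ge1$. Let $n_q$ be the number of $j$ with $q_j=q$, and consider the matrices
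\[
 H_q(R)=\bigl(\partial^\alpha\dbar^\beta(e^{q-\bar q}A_q)(R)\bigr)_{0\le\alpha,\beta<N}.
\]
By \eqref{WW} and \eqref{waves}, $|W_fW_g|(R)=|\det\sum_qH_q(R)|$. The function $e^{q-\bar q}A_q$ is a sum of $n_q$ products $f_j\overline{g_j}$, so $H_q$ has rank at most $n_q$. The derivatives of $q$ of positive order are $O(R^{\sigma(q)})$. By Lemma \ref{Amplitudes}, the $(\alpha,\beta)$ entry of $H_q$ is therefore $O(R^{m(q)+\sigma(q)(\alpha+\beta)})$, with $o$ in place of $O$ if $\sigma(q)>0$.

The determinant of $\sum H_q$ is a signed sum of products of minors, one from each $H_q$, whose sets of rows, as well as whose sets of columns, partition $\{0,\dots,N-1\}$. Since $\sum n_q=N$, a product can be nonzero only if the minor of each $H_q$ has size exactly $n_q$. The exponent in the bound for such a product is largest when the larger row and column numbers go with the larger $\sigma(q)$. Hence $(W_fW_g)(R)=o(R^E)$, where
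\[
 E=\sum_{j=1}^N\bigl(m(q_j)+2\sigma_j(N-j)\bigr)=Nl-\nu+\sum_{j=1}^\nu\sigma_j(2N-2j-s-1).
\]
Put $t=s+3-2N$. The hypothesis on $s$ says that $t\ge Nl-1$, and we have
\[
 E\le Nl-\nu-t(\sigma_1+\dots+\sigma_\nu).
\]
If $t\ge0$, then $E\le Nl-1-t\le0$ by \eqref{slopes1}. If $t<0$, then $l=0$, $t\ge-1$ and $s<2N-1$. So $f_j\in\Gc$, and \eqref{slopes2} gives $E\le-\nu+\nu=0$. In both cases the nonzero polynomial $W_fW_g$ tends to zero along the positive axis, which is impossible.

So $\nu=0$, that is, all $q_j$ have degree at most $1$. Finitely many sectors from Theorem \ref{HT} cover a neighborhood of infinity, so the $f_j$ have exponential type. By symmetry, so do the $g_j$. The Paley--Wiener--Schwartz theorem shows that $\Fb$ has compact support. \qed

\section{Proof of the main theorem}

\subsection{Reduction to dimension one}

\begin{proposition}\label{DimD}
If $s\ge0$, Proposition \ref{Dim1} holds in $\C^d$ for every $d$.
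\end{proposition}

\begin{proof}
The function $\Phi$ is a sum of the Fourier transforms of the finite measures $\mu_\alpha$, multiplied by polynomials in $\xi,\bar\xi$ of degree at most $l$. Fix $\theta\in\C^d$. The images of the $\mu_\alpha$ under the map $z\mapsto\theta\cdot z$ have finite moments of order $s$. Therefore the function $\zeta\mapsto\Phi(\zeta\theta)$, $\zeta\in\C$, is the transform of a distribution of class $\Mc_{s,l}$ on $\C$. It has the form \eqref{Phi}, so by Proposition \ref{Dim1} this distribution has compact support.

Let $\Phi=\sum\Phi_n$ be the expansion in homogeneous polynomials on $\R^{2d}$. Taking real $\zeta$, we conclude that each $\theta$ lies in one of the closed sets
\[
 \{\theta:\ |\Phi_n(\theta)|\le k^{n+1}/n!\ \text{ for all }n\},\qquad k=1,2,\dots.
\]
By Baire's theorem, one of them contains a cube. A polynomial of degree $n$ that is bounded by $1$ on a cube in $\R^{2d}$ is bounded by $C^n$ on the unit ball of $\C^{2d}$, with $C$ depending only on the cube. This is Bernstein's inequality for an interval, applied in each variable. So $|\Phi_n|\le C^nk^{n+1}/n!$ on that ball, and $\Phi$ has exponential type on $\C^{2d}$. By \eqref{moments} and the Paley--Wiener--Schwartz theorem, $\Fb$ has compact support.
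\end{proof}

Negative $s$ are allowed by \eqref{threshold} only for $N=1$. This case can be treated explicitly.

\begin{proposition}\label{RankOne}
Let $\Fb\in\Mc_{s,l}$, $s\ge l-2$, and $\Phi=f\bar g\ne0$ with $f,g\in\Gc$. Then $\Fb$ is supported at one point.
\end{proposition}

\begin{proof}
By Lemma \ref{Bernstein}, $fg$ is a polynomial. Its irreducible factors define irreducible analytic hypersurfaces, so $f=p_1e^Q$, $g=p_2e^{-Q}$ with polynomials $p_1,p_2$ and an entire $Q$. Since $f\in\Gc$, $Q$ is a polynomial of degree at most $2$. After a complex affine change of $z$, we may assume that $Q=\xi_1^2+\dots+\xi_r^2$, $0\le r\le d$. Write $z=(z',z'')$, $z'\in\C^r$. Inverting the Fourier transform of $p_1\overline{p_2}e^{Q-\bar Q}$, we obtain a finite sum
\[
 \Fb=\sum_\gamma P_\gamma(z',\bar z')\,e^{-\frac i2\im(z'\cdot z')}\otimes D^\gamma\delta(z'')
\]
with polynomials $P_\gamma$, not all zero. If $r=0$, we are done.

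Let $r\ge1$, and fix $\gamma$ with $P_\gamma\ne0$. Take $\chi_0\in C_0^\infty(\C^{d-r})$ which coincides near zero with the real monomial of multi-degree $\gamma$; for $r=d$ put $\chi_0=1$. Take $\chi\in C_0^\infty(\C^r\setminus\{0\})$ whose integral against the leading homogeneous part of $P_\gamma$ is not zero. Put
\[
 \psi_R(z)=\chi(z'/R)\,e^{\frac i2\im(z'\cdot z')}\chi_0(z'').
\]
Then $|\langle\Fb,\psi_R\rangle|\ge cR^{2r}\ge cR^2$ for large $R$. On the other hand, $|z|$ is comparable with $R$ on the support of $\psi_R$, and $D^\alpha\psi_R=O(R^{|\alpha|})$. So \eqref{pairing} gives $\langle\Fb,\psi_R\rangle=o(R^{l-s})=o(R^2)$, a contradiction.
\end{proof}

\subsection{Symbols with infinite support}

\begin{proposition}\label{Examples}
Let $N\ge1$, $l\ge0$ and $s<N(l+2)-4$. There is $\Fb\in\Mc_{s,l}$ on $\C$, with support equal to $\C$, such that $\tb_F$ has rank at most $N$ on reproducing kernels. For $l=0$ it is a locally integrable function.
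\end{proposition}

\begin{proof}
Choose $\rho\in(0,1)$ so close to $1$ that
\begin{equation}\label{rho}
 s<b+l-2,\qquad\text{where }b=(N-1)(l+2\rho).
\end{equation}
The locally integrable function $|w|^{-2\rho}$ satisfies $w\partial|w|^{-2\rho}=-\rho|w|^{-2\rho}$ in the sense of distributions. Hence $H=\partial^l|w|^{-2\rho}$ satisfies $w\partial H=-(\rho+l)H$. Outside the origin, $H$ is a nonzero multiple of $w^{-l}|w|^{-2\rho}$.

For $N\ge2$ put $p(z)=z^{N-1}-1$ and $h=H\circ p$. The zeros of $p$ are simple, so $h$ is a well defined distribution of order at most $l$. For $N=1$ put $p=h=1$. In both cases $p\,\partial h=-(\rho+l)p'h$. We set
\[
 \Fb=h\,e^{z^2-\bar z^2}.
\]
Its support is $\C$, and
\begin{equation}\label{exampleODE}
 2zp\,\Fb=\partial(p\Fb)+(\rho+l-1)p'\Fb.
\end{equation}

Let us check that $\Fb\in\Mc_{s,l}$. Up to a compactly supported distribution of order at most $l$, $\Fb$ equals $a\,e^{z^2-\bar z^2}$. Here $a$ is smooth, vanishes near zero, and has order $-b$, in the sense that $D^\alpha a=O(|z|^{-b-|\alpha|})$ for all $\alpha$. In the identity
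\[
 a\,e^{z^2-\bar z^2}=\partial\Bigl(\frac a{2z}\,e^{z^2-\bar z^2}\Bigr)-\partial\Bigl(\frac a{2z}\Bigr)e^{z^2-\bar z^2}
\]
both new amplitudes have order at most $-b-1$. Using it $l$ times, we obtain a sum $\sum_{k\le l}\partial^k(a_ke^{z^2-\bar z^2})$ with $a_k=O((1+|z|)^{-b-l})$. By \eqref{rho}, the functions $(1+|z|)^sa_k$ are integrable, as required.

Finally, \eqref{exampleODE} is an equation of the form \eqref{system} with $n=N$, and Theorem \ref{Criterion} gives the bound for the rank.
\end{proof}

Local singularities are not the cause of this effect. No fixed power of decay is sufficient for all ranks, even for real analytic symbols.

\begin{proposition}\label{Smooth}
For all $d,m\ge1$ there is a real analytic function $F\ne0$ on $\C^d$ such that $|F(z)|\le e^{|z|^2}(1+|z|)^{-m}$ and $\Tb(F)$ is a bounded operator of finite rank.
\end{proposition}

\begin{proof}
We may take $m$ to be an integer. The function $|z^7-1|^{-1/2}e^{z^2-\bar z^2}$ satisfies \eqref{exampleODE} with $N=8$, $l=0$, $\rho=1/4$, and it is integrable together with its gradient. Its Fourier transform $\Phi_0$ is therefore $O((1+|\xi|)^{-1})$ and has the form \eqref{Phi} with factors in $\Gc$. The bounded function $\Psi=\Phi_0^m$ has this form too. By Proposition \ref{Fourier} and Theorem \ref{Criterion}, $\Psi$ is annihilated by an operator
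\[
 P(\xi,\partial)=\partial^n-\sum_{j<n,\ j+k\le n}c_{jk}\xi^k\partial^j.
\]
For real $t$, the function $h(z)=\Psi(z)e^{t(z^2-\bar z^2)}$ is annihilated by $P(z,\partial-2tz)$. This operator is a combination of the operators $\partial^kz^j$, $j+k\le n$. The coefficient of $z^n$ in it is $(-2t)^n-\sum_{j<n}c_{j,n-j}(-2t)^j$, which is not zero for large $t$. So $h$ satisfies \eqref{system}, and its transform has the form \eqref{Phi} with factors in $\Gc$. The same is then true for $\Fb=h(z_1)\cdots h(z_d)=O((1+|z|)^{-m})$. It remains to scale $\Fb$, multiply it by a small constant, and apply Proposition \ref{Fourier}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{Main}
Let $d\ge1$, $N\ge1$, $l\ge0$ be integers, and let $s\in\R$.

(i) Let $s\ge N(l+2)-4$. If $\Fb=\omega F\in\Mc_{s,l}$ and $\tb_F$ has rank at most $N$ on reproducing kernels, then
\[
 \Fb=\sum_{j=1}^{N_0}L_j\delta_{z_j},\qquad N_0\le N,
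\]
with some points $z_j\in\C^d$ and differential operators $L_j$. If also $s\ge2N-1$, which is automatic for $Nl\ge3$, then the functions in \eqref{rank} may be arbitrary entire functions.

(ii) Let $s<N(l+2)-4$. Then there is $\Fb\in\Mc_{s,l}$ with infinite support such that $\Tb(F)$ is a bounded operator in $\Bc$ of rank exactly $N$. Moreover, $\Tb(F)$ is the norm limit of $\Tb(e^{-\epsilon|z|^2}F)$ as $\epsilon\to+0$.
\end{theorem}

\begin{proof}
(i) By Proposition \ref{Fourier}, or by the first part of its proof if no growth is assumed, $\Phi$ has the form \eqref{Phi}. If $s\ge0$, the support of $\Fb$ is compact by Proposition \ref{DimD}, and so it consists of at most $N$ points by Proposition \ref{Compact}. If $s<0$, then $N=1$ and $s\ge l-2$, and Proposition \ref{RankOne} applies. A distribution with finite support has the stated form.

(ii) Increasing $s$, we may assume that $s\ge(N-1)(l+2)-4$. Take the distribution of Proposition \ref{Examples} in the variable $z_1$, and for $d>1$ take its tensor product with $\delta(z_2,\dots,z_d)$. This changes neither the class $\Mc_{s,l}$ nor the representation \eqref{Phi}. After scaling, Proposition \ref{Fourier} shows that $\Tb(F)$ is bounded, has rank at most $N$ and is the norm limit of $\Tb(F_\epsilon)$. The rank is not zero, since $\Phi\ne0$. For $N\ge2$ it is not smaller than $N$, by part (i) applied with $N-1$.
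\end{proof}

For measures, $l=0$, the threshold is the moment of order $2N-4$. In particular, a function $F$ with $\int|F|(1+|z|)^{2N-4}\omega\,d\lambda<\infty$ whose form has rank at most $N$ on reproducing kernels must vanish. For $d=1$ this exponent is exact among locally integrable functions. We have not determined the best exponent for a given $N$ in the narrower class of locally bounded functions, or of functions when $d>1$. Proposition \ref{Smooth} shows that in these classes, too, it tends to infinity with $N$.

\end{document}
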